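\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\capa}{cap}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\UP}{\mathcal U}
\newcommand{\E}{\mathcal E}
\newcommand{\dK}{\partial K}
\newcommand{\db}{\bar\partial}

\title{{\sc Pointwise estimates for polynomial approximation on plane compact sets: a criterion for Dzyadyk's theorem}\thanks{{\it AMS classification:} Primary 30E10, 41A10; Secondary 41A05, 41A25, 30C85. {\it Keywords and phrases:} pointwise estimates, Nikol'skii's problem, Green function, uniformly perfect sets, Hermite interpolation, John domains.}}
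\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K\subset\C$ be a uniformly perfect compact set with connected complement, for example any continuum that does not separate the plane. Let $g$ be its Green function and $\rho_{1/n}(z)$ the distance from $z$ to the level set $\{g=1/n\}$. We prove that the H\"older class of order $\alpha>0$ on $K$ is described by polynomial approximation at the rate $\rho_{1/n}^\alpha(z)$ {\bf if and only if} $\max_{2D}g\le C\max_Dg$ for all discs $D$ centered outside $K$. Under this condition the direct theorem holds for moduli of smoothness of every order. If it fails on a continuum, then no other regular scale of weights describes the class either. As applications, we obtain the Timan--Dzyadyk--Freud--Brudnyi theorem on every uniformly perfect subset of the real line, prove estimates with Hermite interpolation, and show that Dzyadyk's theorem holds on a filled Julia set exactly when the polynomial is semi-hyperbolic.
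\end{abstract}

\section{Introduction and main results}

On an interval, the smoothness of a function can be read off from the pointwise rate at which polynomials approximate it. This remains true on some compact sets in the plane and is false on others. Our purpose is to decide which sets are which, with no a priori assumptions of smoothness, rectifiability or connectedness.

\subsection{Motivation}

Let $\Pi_n$ be the space of complex polynomials of degree at most $n$, and let $\|\cdot\|_E$ be the supremum norm on $E$. The closed and open discs with center $x$ and radius $t$ are $D(x,t)$ and $D^\circ(x,t)$.

For $f\in C^r[-1,1]$ and $n\ge k+r$, the theorem of Timan, Dzyadyk, Freud and Brudnyi (see \cite{DS}) provides $P_n\in\Pi_n$ with
\begin{equation}\label{classic}
|f(x)-P_n(x)|\le C\rho_n^r(x)\,\omega_k(f^{(r)},\rho_n(x)),\qquad \rho_n(x)=\frac{\sqrt{1-x^2}}n+\frac1{n^2}.
\end{equation}
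Kopotun, Leviatan and Shevchuk \cite{KLS} showed that \eqref{classic} is compatible with Hermite interpolation, and that every interpolating polynomial satisfying \eqref{classic} automatically has the best possible rate near the nodes. Thus the finer estimates all rest on \eqref{classic}. The quantity $\rho_n(x)$ is comparable to the distance from $x$ to a level curve of the Green function of $\C\setminus[-1,1]$, so one may ask on which sets an estimate of this form holds.

Denote by $\UP$ the family of compact sets $K\subset\C$, $\diam K>0$, such that $\Omega:=\C\setminus K$ is connected and $K$ is {\em uniformly perfect}. The latter means that, for some $c>0$,
\[
K\cap\{x: ct\le|x-z|\le t\}\ne\emptyset,\qquad z\in K,\quad 0<t<\diam K .
\]
The family $\UP$ contains all nondegenerate continua with connected complement, the middle thirds Cantor set, and all filled Julia sets of polynomials \cite{MR}. Let $g$ be the Green function of $\Omega$ with pole at $\infty$, extended by zero to $K$. From now on,
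\[
\rho_\delta(x):=\dist(x,\{g\ge\delta\}),\qquad x\in\C,\quad\delta>0 .
\]
Let $A(K)$ consist of the continuous functions on $K$ which are analytic in its interior. Following Dyn'kin (see \cite{APV}), we measure smoothness by local approximation:
\[
\omega_k(f,t;K):=\sup_{z\in\dK}\ \inf_{P\in\Pi_{k-1}}\|f-P\|_{K\cap D(z,t)} .
\]
For $\alpha>0$ and $k=\lfloor\alpha\rfloor+1$, the class $\Lambda^\alpha(K)$ consists of all $f\in A(K)$ with
\[
|f|_\alpha:=\sup_{t>0}t^{-\alpha}\omega_k(f,t;K)<\infty .
\]
For $\alpha<1$ this is the usual H\"older class in $A(K)$, and on an interval it is the H\"older--Zygmund class. Finally, for a positive continuous weight $w$ on $\dK$, put
\[
\E_n(f,w):=\inf_{P\in\Pi_n}\|(f-P)/w\|_{\dK}.
\]

Nikol'skii's problem asks for a constructive description of H\"older classes on plane sets. Beginning with \cite{D59}, Dzyadyk solved it for a class of domains with corners by proving that, for $f\in A(K)$,
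\begin{equation}\label{descr}
f\in\Lambda^\alpha(K)\iff\sup_{n\in\N}\E_n(f,\rho_{1/n}^\alpha)<\infty .
\end{equation}
This left two questions. For which $K$ is \eqref{descr} true? When it is false, can it be repaired by changing the weights?

Here is what was known. The inverse implication ``$\Leftarrow$'' holds on every continuum, by Lebedev and Tamrazov \cite{LT}, and inverse theorems extend to uniformly perfect sets \cite{Tam}. In 1977, Belyi \cite{Bel} proved the direct implication ``$\Rightarrow$'' for quasidisks. Shirokov and Andrievskii found domains with cusps on which it fails (see the account in \cite{AS}).

The closest earlier result is due to Andrievskii \cite{A85}, who obtained sufficient conditions, and necessary conditions close to them. They are expressed through the class $H^*$. A continuum is in $H^*$ if any two of its points can be joined in it by an arc of length comparable to their distance, and if certain conformal moduli attached to nearby prime ends differ by a bounded amount. Membership in $H^*$ is sufficient for the direct theorem, and necessary under additional restrictions on the set. Andrievskii, Pritsker and Varga \cite{APV} proved the direct theorem on $H^*$ for moduli of all orders and with Hermite interpolation.

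Special disconnected sets were treated by Shirokov \cite{Sh94} and Andrievskii \cite{A01}. The latter paper proves the direct theorem for sets $K\subset\R$ whose gaps are well separated, and shows that it fails for some regular compact set $K\subset\R$; see also the survey \cite{A06}. We know of no earlier necessary and sufficient condition, even for Jordan domains, and of no direct theorem that covers the Cantor set.

\subsection{Main results}

Put $M(x,t):=\max_{D(x,t)}g$.

\begin{definition}
The Green function $g$ is called {\em doubling} if there is a constant $C$ such that
\begin{equation}\label{doub}
M(\zeta,2t)\le CM(\zeta,t)\qquad\text{for all }\zeta\in\Omega\text{ and }t>0 .
\end{equation}
\end{definition}

It is essential that centers away from $K$ are allowed. For instance, if $K$ consists of two segments meeting at an angle $\theta<\pi$, then \eqref{doub} fails for points $\zeta$ on the bisector of that angle, because $g$ is much larger on the other side of $K$.

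Our main result answers the first question for all sets in $\UP$.

\begin{theorem}\label{main}
Let $K\in\UP$ and $\alpha>0$. The equivalence \eqref{descr} holds for all $f\in A(K)$ if and only if $g$ is doubling. In particular, if it holds for one $\alpha>0$, then it holds for all of them.
\end{theorem}

Theorem~\ref{main} follows at once from the next three statements. As in \cite{KLS}, $\Phi^k$ is the set of nondecreasing functions $\phi:(0,\infty)\to(0,\infty)$ for which $t^{-k}\phi(t)$ is nonincreasing.

\begin{theorem}[direct theorem]\label{direct}
Let $K\in\UP$ have a doubling Green function, and let $k\in\N$ and $\phi\in\Phi^k$. If $f\in A(K)$ and $\omega_k(f,t;K)\le\phi(t)$, $t>0$, then for every $n\ge k$ there is $P_n\in\Pi_n$ such that
\[
|f(z)-P_n(z)|\le C(K,k)\,\phi(\rho_{1/n}(z)),\qquad z\in\dK .
\]
\end{theorem}

\begin{theorem}[negative theorem]\label{negative}
Let $K\in\UP$, and suppose that $g$ is not doubling. Then, for every $\alpha>0$, there is $f\in\Lambda^\alpha(K)$ with
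\[
\limsup_{n\to\infty}\E_n(f,\rho_{1/n}^\alpha)=\infty .
\]
\end{theorem}

The third statement is essentially known \cite{LT,Tam}. A short proof is given in Section~\ref{secinv}.

\begin{lemma}\label{inverse}
If $K\in\UP$, $f\in A(K)$ and $\sup_n\E_n(f,\rho_{1/n}^\alpha)<\infty$, then $f\in\Lambda^\alpha(K)$.
\end{lemma}

We turn to the second question. A sequence $(w_n)$ of positive continuous functions on $\dK$ is a {\em regular scale} if $w_{n+1}\le w_n\le Cw_{2n}$ for all $n\in\N$. By \eqref{rhodoub} below, $(\rho_{1/n}^\alpha)$ is always a regular scale.

\begin{theorem}\label{scales}
Let $K\in\UP$ be a continuum and let $\alpha>0$. There is a regular scale $(w_n)$ such that
\begin{equation}\label{anyscale}
\Lambda^\alpha(K)=\Big\{f\in A(K):\ \sup_n\E_n(f,w_n)<\infty\Big\}
\end{equation}
if and only if $g$ is doubling.
\end{theorem}

Descriptions of other kinds are not excluded. For two segments forming a corner, Shirokov \cite{Sh77} obtained one by a Cantor-like construction of a scale (see \cite{AS}). By Theorem~\ref{scales}, such a scale cannot be regular.

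Section~\ref{secaux} collects the potential theory we need and proves Lemma~\ref{inverse}. Theorem~\ref{direct} is proved in Section~\ref{secdir}, and Theorems~\ref{negative} and~\ref{scales} in Section~\ref{secneg}. In Section~\ref{secapp} we show that \eqref{doub} always holds on the real line, add Hermite interpolation, and discuss John domains and Julia sets.

\section{Auxiliary statements and proof of Lemma~\ref{inverse}}\label{secaux}

Throughout, $K\in\UP$ is normalized by $\diam K=1$. Positive constants $c$ and $C$ may change from line to line. They depend only on $K$ and on fixed parameters such as $k$, $\alpha$ and $m$, unless stated otherwise. We write $a\sim b$ if $ca\le b\le Ca$. Whenever $\alpha$ is given, $k=\lfloor\alpha\rfloor+1$. Put
\[
d(x):=\dist(x,K),\qquad r_\delta(x):=\max\{\rho_\delta(x),d(x)\}.
\]
The functions $d$, $\rho_\delta$ and $r_\delta$ are Lipschitz with constant $1$. Moreover, $r_\delta>0$, $r_\delta(x)\ge\dist(x,\dK)$, and $r_\delta=\rho_\delta$ on $K$.

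\subsection{Green function and harmonic measure}

The function $g$ is continuous and subharmonic in $\C$, and $g=\log(1+d)+O(1)$. In particular, $\rho_\delta\le C$ for $\delta\le2$, and for each $t_0>0$,
\begin{equation}\label{large}
M(\zeta,t)\sim\log(2+t+d(\zeta)),\qquad\zeta\in\overline\Omega,\quad t\ge t_0,
\end{equation}
with constants depending on $t_0$. So only small discs matter in \eqref{doub}. By the maximum principle, $\{g>\delta\}$ is connected and unbounded, and its closure is $\{g\ge\delta\}$. If $g(x)<\delta$, then $M(x,\rho_\delta(x))=\delta$. Harnack's inequality reads
\begin{equation}\label{harnack}
\frac{1-s}{1+s}\le\frac{g(x)}{g(\zeta)}\le\frac{1+s}{1-s},\qquad \zeta\in\Omega,\quad|x-\zeta|\le s\,d(\zeta),\quad s<1 .
\end{equation}

For $z\in K$ and $t\le2$, the set $K\cap D(z,t)$ contains $k$ points at mutual distances at least $ct$. Lagrange interpolation therefore gives
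\begin{equation}\label{remez}
\|P\|_{D(z,2t)}\le C\|P\|_{K\cap D(z,t)},\qquad P\in\Pi_{k-1}.
\end{equation}

We use two standard estimates of harmonic measure. By Pommerenke's theorem \cite{Pom}, $\capa(K\cap D(z,t))\ge ct$ for $z\in K$ and $t\le1$. It follows (see \cite{Anc}) that there is $\beta\in(0,1/2]$ with the following property.

\smallskip
{\bf (H1)} For $x\in\Omega$ and $t\le T$, the harmonic measure at $x$ of $\partial D(x,t)$ in $D^\circ(x,t)\setminus K$ is at most $C(T)(d(x)/t)^\beta$.
\smallskip

\noindent The second estimate is a consequence of Beurling's projection theorem \cite[Section III.9]{GM}.

\smallskip
{\bf (H2)} Let $E$ be closed, connected and unbounded. The harmonic measure at $x\notin E$ of $\partial D(x,t)$ in $D^\circ(x,t)\setminus E$ is at most $C(\dist(x,E)/t)^{1/2}$. If $E$ meets $D(y,t)$, then the harmonic measure of $E$ in $D^\circ(y,4t)\setminus E$ is at least an absolute constant $\kappa>0$ on $D(y,t)\setminus E$.
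\smallskip

Let $t\le T$, and let $v\ge0$ be continuous, subharmonic near $D(x,t)$, and zero on $K$. By (H1),
\begin{equation}\label{decay}
v(x)\le C(d(x)/t)^\beta\max_{D(x,t)}v .
\end{equation}
Apply this at a point $\xi$ where $v$ attains its maximum on $D(x,t)$. If $v$ is subharmonic near $D(x,2t)$, we get
\begin{equation}\label{wide}
0<\max_{D(x,2t)}v\le a\max_{D(x,t)}v\quad\Longrightarrow\quad d(\xi)\ge ca^{-1/\beta}t .
\end{equation}
Also, \eqref{decay} with $v=g$ and radius $t/2$ gives
\begin{equation}\label{holder}
M(z,s)\le C(s/t)^\beta M(z,t),\qquad z\in K,\quad 0<s\le t\le T .
\end{equation}
Below, $T$ always depends only on $K$. Taking $s=\rho_\delta(z)$ and $t=\rho_{2\delta}(z)$, we obtain
\begin{equation}\label{rhodoub}
\rho_{2\delta}(z)\le C\rho_\delta(z),\qquad z\in K,\quad\delta\le1 .
\end{equation}

Let $\Gamma$ be a Jordan arc of diameter $t$, and let $\psi_\Gamma$ map $\widehat\C\setminus\Gamma$ conformally onto the unit disc, with $\psi_\Gamma(\infty)=0$. Then $-\log|\psi_\Gamma(x)|$ is the mean of $\log(|x-\xi|/\capa\Gamma)$ with respect to the equilibrium measure of $\Gamma$. Since $t/4\le\capa\Gamma\le t$,
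\begin{equation}\label{psi}
|\psi_\Gamma(x)|\sim\frac t{t+\dist(x,\Gamma)},\qquad x\notin\Gamma .
\end{equation}

For $x\notin\dK$, let $\varpi_x$ be the harmonic measure at $x$ for the component of $\widehat\C\setminus\dK$ that contains $x$.

\begin{lemma}\label{BW}
Let $x\in\C$, $a\ge0$, $r>0$ and $r\ge\dist(x,\dK)$. If $x\notin\dK$, then
\begin{equation}\label{logint}
\int\log(1+|y-x|/r)\,d\varpi_x(y)\le C .
\end{equation}
If $F\in\Pi_n$ and $|F(y)|\le(1+|y-x|/r)^a$ on $\dK$, then $|F(x)|\le C(a)e^{ng(x)}$. For $x\in K$, the same conclusion holds for $F\in A(K)$.
\end{lemma}

\begin{proof}
For $\lambda\ge2$ we have $\varpi_x\{y:|y-x|>\lambda r\}\le C\lambda^{-\beta}$. If $x\in K$, this is (H2) with $E=\overline\Omega$. If $x\in\Omega$, it is (H1) when $\lambda r\le2$, and otherwise $K\subset D(x,r+1)\subset D(x,\lambda r)$. This proves \eqref{logint}. The rest is trivial for $x\in\dK$, and otherwise follows from the maximum principle in the form $\log|F(x)|\le ng(x)+\int\log|F|\,d\varpi_x$.
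\end{proof}

\subsection{Proof of Lemma~\ref{inverse}}\label{secinv}

Here $C$ may depend on $f$. Let $|f-P_n|\le C\rho_{1/n}^\alpha$ on $\dK$, and fix $z\in\dK$. For $j\ge0$, let $n_j$ be the least of the numbers $1,2,4,\dots$ with $\rho_{1/n_j}(z)\le2^{-j}$. By \eqref{rhodoub}, $\rho_{1/n_j}(z)\ge c_02^{-j}$, where $c_0=c_0(K)\in(0,1]$. Put $q_0:=P_{n_0}$ and $q_j:=P_{n_j}-P_{n_{j-1}}$.

For $y\in\dK$, both $|q_j(y)|$ and $|f(y)-P_{n_j}(y)|$ are at most $C(2^{-j}+|y-z|)^\alpha$. Since $n_jg\le1$ on $D_j:=D(z,c_02^{-j})$, Lemma~\ref{BW} gives
\[
\|q_j\|_{D_j}+\|f-P_{n_j}\|_{K\cap D_j}\le C2^{-j\alpha}.
\]
Write $f=q_0+\dots+q_J+(f-P_{n_J})$, and replace each $q_j$ by its Taylor polynomial of degree $k-1$ at $z$. The sum of these polynomials approximates $f$ on $K\cap D_{J+1}$ with error at most
\[
C2^{-J\alpha}+C\sum_{j=0}^J2^{-j\alpha}2^{(j-J)k}\le C2^{-J\alpha}.
\]
As $z$ and $J$ are arbitrary, $f\in\Lambda^\alpha(K)$. \qed

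\section{Proof of Theorem~\ref{direct}}\label{secdir}

In this section $g$ is doubling. By continuity and iteration, there is $\gamma>0$ such that
\begin{equation}\label{growth}
M(\zeta,R)\le C(R/t)^\gamma M(\zeta,t),\qquad\zeta\in\overline\Omega,\quad0<t\le R .
\end{equation}
We fix $n\in\N$ and write $\delta:=1/n$, $\rho:=\rho_\delta$ and $r:=r_\delta$.

The scheme is the familiar one: we extend $f$ in the manner of Dyn'kin \cite{Dyn}, and approximate the Cauchy kernel by polynomials. Dzyadyk's kernels, which are normally used for the second step, require a conformal map of $\Omega$. We construct a substitute from the following case of H\"ormander's theorem \cite[Theorem 4.4.2]{Hor}, stated after a change of scale. {\em Let $V$ be subharmonic in $\C$ and $u(x)=1+|x-\zeta|/t$. Then the equation $\db W=h$ has a solution with}
\begin{equation}\label{horm}
\int|W|^2e^{-2V}u^{-4}\,dm_2\le Ct^2\int|h|^2e^{-2V}\,dm_2,
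\end{equation}
{\em provided the right-hand side is finite.} Here $m_2$ is area and $C$ is absolute.

\begin{lemma}\label{peak}
Let $m\in\N$, and let $\zeta$ satisfy $d(\zeta)\le2$ and $\dist(\zeta,\Omega)\le r(\zeta)/2$. There is a polynomial $Q_\zeta$ of degree at most $Cn$ such that $Q_\zeta(\zeta)=1$ and
\begin{equation}\label{peakest}
|Q_\zeta(x)|\le C\left(\frac{\min\{\rho(x),r(\zeta)\}}{r(\zeta)+|x-\zeta|}\right)^m,\qquad x\in\dK .
\end{equation}
\end{lemma}

\begin{proof}
Put $t:=r(\zeta)\le C$ and $u(x):=1+|x-\zeta|/t$. Choose $z\in\dK$ with $|z-\zeta|\le t$, and let
\[
\tau:=M(z,2t),\qquad\lambda:=n\tau .
\]
The disc $D(z,2t)$ contains $D(\zeta,t)$, which meets $\{g\ge\delta\}$. Hence $\lambda\ge1$.

\smallskip\noindent{\bf Step 1: two consequences of doubling.}
First,
\begin{equation}\label{lam}
ng\ge c\lambda-1\quad\text{on }D(\zeta,t/2).
\end{equation}
Indeed, if $t=d(\zeta)$, then $\tau\le M(\zeta,3t)\le C\min_{D(\zeta,t/2)}g$ by \eqref{growth} and \eqref{harnack}. If $t=\rho(\zeta)$, take $\zeta'\in\overline\Omega$ with $|\zeta'-\zeta|\le t/2$. Then $\tau\le M(\zeta',4t)\le CM(\zeta',t/2)\le C\delta$, that is, $\lambda\le C$.

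Second, let $x\in\dK$ and $s(x):=\min\{\rho(x),t\}$. If $\rho(x)<t$, then \eqref{holder} and \eqref{growth} give
\[
\delta\le C(s(x)/t)^\beta M(x,t),\qquad M(x,t)\le M(z,2tu(x))\le Cu(x)^\gamma\tau .
\]
So in all cases
\begin{equation}\label{ts}
t/s(x)\le C(\lambda u(x)^\gamma)^{1/\beta}.
\end{equation}

\smallskip\noindent{\bf Step 2: a subharmonic weight.}
Take $\xi\in D(z,2t)$ with $g(\xi)=\tau$. By \eqref{wide}, $d(\xi)\sim t$. Let $G$ be the Green function of $\Omega\cup\{\infty\}$ with pole at $\xi$, extended by zero to $K$, and put
\[
H(x):=G(x)+\log(|x-\xi|/t).
\]
This function is continuous in $\C$, and $H-g$ is bounded and harmonic in $\Omega$. Therefore
\[
H(x)=g(x)+\int\log(|y-\xi|/t)\,d\varpi_x(y),\qquad x\in\Omega .
\]
Together with \eqref{logint}, this shows that $H\le C$ on $D(z,3t)$. It also shows that $H\ge\log(d(\xi)/t)\ge-C$ everywhere. Since $H(x)\ge\log(|x-\xi|/t)$ as well, we have $H\ge\log u-C$ in $\C$.

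The circle $|x-\xi|=d(\xi)/2$ lies in $D(z,3t)$, so $G\le C$ on it. Also $g\ge\tau/3$ there, by \eqref{harnack}. By the maximum principle, there is $b=b(K)$ such that $bg/\tau-G\ge0$ outside this circle. Being also zero on $K$ and harmonic in $\Omega\setminus\{\xi\}$, the function $bg/\tau-G$ is subharmonic near $K$. Hence $bg/\tau-H$ is subharmonic in $\C$.

For a constant $\nu\ge3$, to be chosen below, let
\[
V:=\nu(bg/\tau-H)+ng .
\]
This function is subharmonic. With $C_1:=\nu b+1$, the bounds on $H$, the inequality $1/\tau\le n$, and \eqref{lam} give
\[
V\le C_1ng-\nu\log u+C\quad\text{in }\C,\qquad V\ge c\lambda-C\quad\text{on }D(\zeta,t/2).
\]

\smallskip\noindent{\bf Step 3: the polynomial.}
Let $\chi$ be smooth, equal to $1$ on $D(\zeta,t/4)$ and supported in $D(\zeta,t/2)$, with $|\nabla\chi|\le C/t$. Solve $\db W=\db\chi/(x-\zeta)$ with the estimate \eqref{horm}, and put $Q:=\chi-(x-\zeta)W$. Then $Q$ is entire, and $Q(\zeta)=1$ because $W$ is analytic near $\zeta$. Moreover,
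\[
\int|Q|^2e^{-2C_1ng}u^{2\nu-6}\,dm_2\le C\int|Q|^2e^{-2V}u^{-6}\,dm_2\le Ct^2e^{-2c\lambda}.
\]
Since $g(x)=\log|x|+O(1)$ at infinity, $Q$ is a polynomial of degree at most $C_1n$.

Let $x\in\dK$. On $D(x,s(x))$ we have $ng\le1$ and $u\sim u(x)$. The mean value inequality on this disc gives $|Q(x)|\le C(t/s(x))u(x)^{3-\nu}e^{-c\lambda}$. By \eqref{ts},
\[
|Q(x)|\left(\frac{tu(x)}{s(x)}\right)^m\le C(\lambda u(x)^\gamma)^{(m+1)/\beta}u(x)^{m+3-\nu}e^{-c\lambda}.
\]
For $\nu:=m+3+\gamma(m+1)/\beta$ the right-hand side is bounded, which is \eqref{peakest}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{direct}]
After subtracting a polynomial from $\Pi_{k-1}$, we may assume that $\|f\|_K\le\phi(1)$.

Choose a maximal family of disjoint discs $D(x_i,r_i/100)$, where $r_i:=r(x_i)$. As $r$ is Lipschitz, the discs $D(x_i,r_i/20)$ cover $\C$, the discs $B_i:=D^\circ(x_i,r_i/10)$ have bounded overlap, and $0.9r_i\le r\le1.1r_i$ on $B_i$. Let $\{\chi_i\}$ be a smooth partition of unity subordinate to $\{B_i\}$, with $|\nabla\chi_i|\le C/r_i$.

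Pick $z_i\in\dK$ with $|z_i-x_i|\le r_i$, and $p_i\in\Pi_{k-1}$ with
\[
\|f-p_i\|_{K\cap D(z_i,5r_i)}\le\phi(5r_i).
\]
If $r_i\ge1$, we take $p_i=0$. Put $f_i:=f$ if $B_i\subset K$, and $f_i:=p_i$ otherwise. Each $f_i$ is analytic in $B_i$. We claim that
\begin{equation}\label{compat}
|f_i-f_j|\le C\phi(r_i)\quad\text{on }B_i\cap B_j .
\end{equation}
This is clear if one of the two discs lies in $K$. Otherwise, if the discs meet, then $D(z_i,r_i)\subset D(z_j,5r_j)$, and so $|p_i-p_j|\le C\phi(r_i)$ on $K\cap D(z_i,r_i)$. For $r_i\le2$, \eqref{compat} now follows from \eqref{remez}. For $r_i>2$ both polynomials are zero.

The function $F:=\sum\chi_if_i$ is smooth and vanishes where $d\ge2$. It satisfies $|f-F|\le C\phi(\rho)$ on $K$. On $B_j$ we have $\db F=\sum_i(f_i-f_j)\db\chi_i$, so $|\db F|\le C\phi(r)/r$. If $\db F(\zeta)\ne0$, then $\zeta$ lies in some $B_i\not\subset K$, whence $\dist(\zeta,\Omega)\le r(\zeta)/2$. Thus Lemma~\ref{peak}, with $m=k+2$, applies at each point of the support of $\db F$. We may take $Q_\zeta$ to be a bounded measurable function of $\zeta$, since this support is compact and $Q_\zeta/Q_\zeta(\zeta')$ serves, with twice the constant, for all $\zeta'$ close to $\zeta$. Define
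\[
P(x):=\frac1\pi\int\db F(\zeta)\,\frac{1-Q_\zeta(x)}{x-\zeta}\,dm_2(\zeta).
\]
This is a polynomial of degree at most $C_2n$, with $C_2=C_2(K,k)\in\N$.

Fix $x\in\dK$, and let $\Delta:=\rho(x)+|x-\zeta|$. Then $r(\zeta)\le\Delta\sim r(\zeta)+|x-\zeta|$, and so
\[
\phi(r(\zeta))\le\Big(\frac\Delta{\rho(x)}\Big)^k\phi(\rho(x)),\qquad
|Q_\zeta(x)|\le C\,\frac{r(\zeta)}\Delta\Big(\frac{\rho(x)}\Delta\Big)^{k+1}.
\]
By the Cauchy--Green formula,
\[
|F(x)-P(x)|=\frac1\pi\left|\int\frac{\db F(\zeta)\,Q_\zeta(x)}{x-\zeta}\,dm_2(\zeta)\right|
\le C\phi(\rho(x))\int\frac{\rho(x)\,dm_2(\zeta)}{|x-\zeta|\,\Delta^2},
\]
and the last integral equals $2\pi$.

We have proved that $\E_{C_2n}(f,\phi(\rho_{1/n}))\le C$ for all $n\in\N$. In view of \eqref{rhodoub}, this gives the theorem for degrees $n\ge C_2$. For $n<C_2$ we have $\rho_{1/n}\ge c$ on $K$, and the zero polynomial suffices.
\end{proof}

\section{Negative theorems}\label{secneg}

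\subsection{Dzyadyk's scale: proof of Theorem~\ref{negative}}

Suppose that $\sup_n\E_n(f,\rho_{1/n}^\alpha)<\infty$ for every $f\in\Lambda^\alpha(K)$. We must show that $g$ is doubling. The space $\Lambda^\alpha(K)$ is complete in the norm $\|f\|_K+|f|_\alpha$, and $\E_n(\cdot,\rho_{1/n}^\alpha)$ are continuous seminorms on it. Applying the uniform boundedness principle, and subtracting from $f$ a polynomial in $\Pi_{k-1}$, we get
\begin{equation}\label{unif}
\E_n(f,\rho_{1/n}^\alpha)\le C|f|_\alpha,\qquad f\in\Lambda^\alpha(K),\quad n\ge k .
\end{equation}

We will test \eqref{unif} on rational functions. As $\Omega$ may have many narrow channels, we allow many poles. Call a finitely supported positive measure $\mu$ on $\Omega$ {\em admissible} if
\[
\mu(D(z,t))\le t^{1+\alpha},\qquad z\in K,\quad t>0,
\]
and let $S(E)$ be the supremum of $\mu(E)$ over all admissible $\mu$. The mass $d(\zeta)^{1+\alpha}$ placed at a point $\zeta\in\Omega$ is admissible. Hence
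\begin{equation}\label{Sbounds}
d(\zeta)^{1+\alpha}\le S(D(y,t))\le t^{1+\alpha},\qquad y\in K,\quad\zeta\in D(y,t).
\end{equation}
The set function $S$ is a variant of Hausdorff content. Its use here is modeled on Frostman's lemma and on Dolzhenko's theorem on removable singularities \cite{Dol}.

For an admissible $\mu$ and a function $\theta$ with $|\theta|\le1$, let
\begin{equation}\label{test}
f(x):=\int\frac{\theta(\zeta)\,d\mu(\zeta)}{x-\zeta}.
\end{equation}
Summing over dyadic annuli, we find that, for $x\in K$ and $R>0$,
\begin{equation}\label{annuli}
\int_{|\zeta-x|\le R}\frac{d\mu(\zeta)}{|\zeta-x|}\le CR^\alpha,\qquad
\int_{|\zeta-x|>R}\frac{d\mu(\zeta)}{|\zeta-x|^{k+1}}\le CR^{\alpha-k}.
\end{equation}
It follows that $|f|_\alpha\le C$. Indeed, on $K\cap D(z,t)$ the poles in $D(z,2t)$ contribute at most $Ct^\alpha$, and the rest of $f$ differs from its Taylor polynomial of degree $k-1$ at $z$ by at most $Ct^\alpha$.

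\begin{lemma}\label{cover}
Let $y\in K$, and let $E\subset\Omega\cap D(y,R)$ be compact. Then $E$ can be covered by finitely many discs $D^\circ(x_i,s_i)$, $x_i\in E$, with
\[
c\,d(x_i)\le s_i\le R/100\qquad\text{and}\qquad\sum s_i^{1+\alpha}\le CS(E).
\]
\end{lemma}

\begin{proof}
Choose a finite set $E'\subset E$ such that the discs $D(\zeta,d(\zeta))$, $\zeta\in E'$, cover $E$. Let $\mu$ be an admissible measure on $E'$ of the largest total mass. Adding the mass $d(\zeta)^{1+\alpha}/2$ at a point $\zeta\in E'$ destroys admissibility. So $\zeta$ lies in a disc $D(z,t)$, $z\in K$, with $\mu(D(z,t))\ge t^{1+\alpha}/2$. Here $d(\zeta)\le t\le2R$.

Among these finitely many discs, select disjoint ones $D(z_l,t_l)$ greedily, in order of decreasing radius. Then the discs $D(z_l,4t_l)$ cover $E$, and $\sum t_l^{1+\alpha}\le2S(E)$. It remains to cover each set $E\cap D(z_l,4t_l)$ by at most $C$ open discs of radius $t_l/200$ centered on this set.
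\end{proof}

The next lemma is the main step. Its idea is that the error $f-P$ has to carry the residues of $f$ across every level set of $g$ surrounding the poles. If there are many such level sets, then most of them pass too close to $K$ for this to be possible. Fix $t_0\in(0,1)$ such that $M(y,8t_0)\le1/k$ for all $y\in K$.

\begin{lemma}\label{key}
Assume \eqref{unif}. Let $y\in\dK$, $0<t\le t_0$ and $a\ge1$. If
\begin{equation}\label{Sdoub}
S(D(y,R))\le a(R/t)^{\alpha+2}S(D(y,t))\qquad\text{for all }R\ge t,
\end{equation}
then $M(y,8t)\le C(a)M(y,4t)$.
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the set of numbers $\delta=2^{-j}$, $j\in\mathbb Z$, with $M(y,4t)<\delta<M(y,8t)$, and let $N$ be its cardinality. It is enough to prove that $N\le C(a)$, so assume that $N\ge1$. For $\delta\in\mathcal D$, the number $1/\delta$ is an integer greater than $k$, and the set $L_\delta:=\{g=\delta\}$ lies outside $D(y,4t)$.

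\smallskip\noindent{\bf Step 1: the test function.}
The open set $\{g>\max\mathcal D\}$ is connected, unbounded, and meets $D(y,8t)$. So it contains an arc $\Gamma$ of diameter $t$ which meets $D(y,8t)$. The function $h:=\psi_\Gamma^{k+2}$ is analytic near $\{g\le\delta\}$ for every $\delta\in\mathcal D$, and by \eqref{psi},
\[
|h(x)|\sim(1+|x-y|/t)^{-k-2}.
\]
Put $\sigma:=S(D(y,t))>0$. Choose an admissible measure $\mu$ on $D(y,t)$ of mass at least $\sigma/2$, and define $f$ by \eqref{test} with $\theta:=\bar h/|h|$. The sum of the residues of $fh$ in $D(y,t)$ is $\int|h|\,d\mu\ge c\sigma$.

For $\delta\in\mathcal D$, \eqref{unif} gives $P\in\Pi_{1/\delta}$ such that $F_\delta:=f-P$ satisfies $|F_\delta|\le C\rho_\delta^\alpha$ on $\dK$. We claim that
\begin{equation}\label{offK}
|F_\delta(x)|\le Cr_\delta(x)^\alpha\qquad\text{if }g(x)\le\delta\text{ and }|x-y|\ge2t .
\end{equation}
Put $r:=r_\delta(x)$. Since $\rho_\delta(y)\le8t$, we have $r\le5|x-y|$. Let $T_x$ be the Taylor polynomial of $f$ of degree $k-1$ at $x$. For $\xi\in K$, \eqref{annuli} and $\mu(\C)\le t^{1+\alpha}$ give $\int|\zeta-\xi|^{-1}d\mu(\zeta)\le Ct^\alpha$. Therefore
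\[
|f(\xi)-T_x(\xi)|\le\int\frac{|\xi-x|^k\,d\mu(\zeta)}{|\zeta-x|^k\,|\zeta-\xi|}
\le C|\xi-x|^k|x-y|^{\alpha-k}\le Cr^\alpha\Big(\frac{|\xi-x|}r\Big)^k .
\]
Hence $|T_x(\xi)-P(\xi)|\le Cr^\alpha(1+|\xi-x|/r)^k$ on $\dK$. As $F_\delta(x)=T_x(x)-P(x)$, Lemma~\ref{BW} yields \eqref{offK}.

\smallskip\noindent{\bf Step 2: one covering for all levels.}
For each $j\ge2$, apply Lemma~\ref{cover}, with $R=2^{j+1}t$, to the part of $\bigcup_{\delta\in\mathcal D}L_\delta$ that lies in the annulus $2^jt\le|x-y|\le2^{j+1}t$. We obtain a finite covering of this union by discs $B_i=D^\circ(x_i,s_i)$ such that $|x_i-y|\ge4t$ and $c\,d(x_i)\le s_i\le|x_i-y|/50$. By \eqref{Sdoub}, and since $k>\alpha$,
\begin{equation}\label{cost}
\sum_i\sigma_i\le Ca\sigma,\qquad\text{where }\ \sigma_i:=s_i^{1+\alpha}\Big(\frac t{|x_i-y|}\Big)^{k+2}.
\end{equation}

Fix $\delta\in\mathcal D$, and let $I_\delta$ be the set of those $i$ for which $B_i$ meets $L_\delta$. For $i\in I_\delta$ put
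\[
B_i^*:=D(x_i,4s_i),\qquad d_{i,\delta}:=\max_{L_\delta\cap B_i^*}d\le Cs_i .
\]
On $B_i^*$ we have $|x-y|\ge2t$ and $r_\delta\le Cs_i$, while $r_\delta=d$ on $L_\delta$. So \eqref{offK} gives $|F_\delta|\le Cs_i^\alpha$ on $B_i^*\cap\{g\le\delta\}$, and $|F_\delta|\le Cd_{i,\delta}^\alpha$ on $B_i^*\cap L_\delta$. By the two constants theorem and (H2), with $E=\{g\ge\delta\}$,
\begin{equation}\label{twoconst}
|F_\delta|\le Cs_i^\alpha(d_{i,\delta}/s_i)^\eta\quad\text{on }\overline{B_i}\cap\{g<\delta\},\qquad\eta:=\min\{\kappa\alpha,1\}.
\end{equation}

The set $\{g\le\delta\}\setminus\bigcup_{i\in I_\delta}B_i$ is a compact subset of $\{g<\delta\}$, and contains $D(y,t)$ in its interior. Its boundary consists of finitely many arcs of the circles $\partial B_i$, $i\in I_\delta$. Integrate $F_\delta h$ over this boundary. The residue theorem and \eqref{twoconst} give
\begin{equation}\label{onelevel}
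\sigma\le C\sum_{i\in I_\delta}\sigma_i\,(d_{i,\delta}/s_i)^\eta .
\end{equation}

\smallskip\noindent{\bf Step 3: summation over the levels.}
Fix $i$. For each $\delta$ with $i\in I_\delta$, take a disc of radius $d_{i,\delta}/10$ centered at a point of $L_\delta\cap B_i^*$ where $d=d_{i,\delta}$. By \eqref{harnack}, $9/11\le g/\delta\le11/9$ on it. Since $(11/9)^2<2$, these discs are disjoint, and they all lie in $D(x_i,Cs_i)$. Comparing areas, we get $\sum_\delta(d_{i,\delta}/s_i)^2\le C$. By H\"older's inequality,
\[
\sum_{\delta:\ i\in I_\delta}(d_{i,\delta}/s_i)^\eta\le CN^{1-\eta/2}.
\]
Now sum \eqref{onelevel} over $\delta\in\mathcal D$ and use \eqref{cost}. The result is $N\sigma\le CaN^{1-\eta/2}\sigma$, so $N\le C(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{negative}]
We deduce \eqref{doub} from \eqref{unif} in three steps.

\smallskip\noindent{\bf Step 1: moving away from $K$.}
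We show that there are $t_1\in(0,t_0]$ and $C_3\ge1$ such that, for each $\zeta\in\Omega$ with $d(\zeta)\le t_1$, some point $\zeta'$ satisfies
\begin{equation}\label{move}
d(\zeta')\ge2d(\zeta),\qquad|\zeta'-\zeta|\le C_3d(\zeta).
\end{equation}
Write $d=d(\zeta)$, take $y\in\dK$ with $|y-\zeta|=d$, and let $\lambda\ge1$. By \eqref{Sbounds}, the function $q(R):=R^{-\alpha-2}S(D(y,R))$ satisfies $q(R)\le1/R$ and $q(\lambda d)\ge\lambda^{-\alpha-2}/d$. Choose $t\ge\lambda d$ with $q(t)\ge\frac12\sup_{R\ge\lambda d}q(R)$. Then $t\le2\lambda^{\alpha+2}d$, and \eqref{Sdoub} holds with $a=2$.

If $2\lambda^{\alpha+2}d\le t_0$, then Lemma~\ref{key} and \eqref{wide} give $\zeta'\in D(y,4t)$ with $d(\zeta')\ge ct\ge c\lambda d$. Here $c$ does not depend on $\lambda$. Fixing $\lambda\ge2/c$, we obtain \eqref{move}.

\smallskip\noindent{\bf Step 2: discs centered on $\dK$.}
Let $y\in\dK$, $t\le t_1$ and $\varepsilon:=1/(4C_3)$. Start at a point of $\Omega\cap D^\circ(y,\varepsilon t)$, and apply \eqref{move} repeatedly until $d\ge\varepsilon t$ for the first time. The total displacement is at most $2C_3\varepsilon t=t/2$, so the last point lies in $D(y,t)$. By \eqref{Sbounds}, condition \eqref{Sdoub} holds with $a=\varepsilon^{-1-\alpha}$.

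Thus Lemma~\ref{key} applies, with the same $a$, to all $y\in\dK$ and $t\le t_1$. Together with \eqref{large}, it shows that \eqref{growth} holds, with some $\gamma>0$, for all centers on $\dK$.

\smallskip\noindent{\bf Step 3: discs centered in $\Omega$.}
Let $\zeta\in\Omega$, $d=d(\zeta)$, and let $y\in\dK$ be nearest to $\zeta$. If $t\ge2d$, then
\[
M(\zeta,2t)\le M(y,3t)\le CM(y,t/2)\le CM(\zeta,t).
\]
For $t<2d$ it is enough to prove that $M(\zeta,4d)\le Cg(\zeta)$. If $g(\zeta)>1/k$, this follows from $g=\log(1+d)+O(1)$. Otherwise, choose $n\ge k$ with $1/(n+1)<g(\zeta)\le1/n$. We have to bound $\lambda:=nM(\zeta,4d)$, and may assume that $\lambda\ge1$.

For $z\in\dK$, the disc $D(z,5|z-\zeta|)$ contains $D(\zeta,4d)$. Hence $\rho_{1/n}(z)\le5|z-\zeta|$, and by Step~2,
\[
\lambda\le\frac{M(z,5|z-\zeta|)}{M(z,\rho_{1/n}(z))}\le C\left(\frac{|z-\zeta|}{\rho_{1/n}(z)}\right)^\gamma .
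\]
Let $P\in\Pi_n$ be given by \eqref{unif} for $f(x)=d^{1+\alpha}/(x-\zeta)$, and put $Q(x):=1-d^{-1-\alpha}(x-\zeta)P(x)$. Then
\[
|Q(z)|\le Cd^{-1-\alpha}|z-\zeta|\rho_{1/n}^\alpha(z)\le C\lambda^{-\alpha/\gamma}(|z-\zeta|/d)^{1+\alpha},\qquad z\in\dK .
\]
Since $(n+1)g(\zeta)\le2$, Lemma~\ref{BW} gives $1=Q(\zeta)\le C\lambda^{-\alpha/\gamma}$. So $\lambda\le C$, and $g$ is doubling.
\end{proof}

\subsection{Arbitrary regular scales: proof of Theorem~\ref{scales}}

We need polynomials that oscillate at the scale $\rho_{1/n}(z)$ on an arbitrary continuum. They come from Dzyadyk's device of applying Jackson means to the generating function of the Faber polynomials (see \cite{DS}).

\begin{lemma}\label{osc}
Let $K\in\UP$ be a continuum, $z\in\dK$, $k\in\N$, $N\ge n\ge1$ and $\rho:=\rho_{1/n}(z)$. There are points $x_1,\dots,x_k\in\dK\cap D(z,\rho)$ at mutual distances at least $c\rho$, and a polynomial $Q\in\Pi_N$, such that
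\[
\|Q\|_K\le C,\qquad|Q(z)-1|\le Cn/N,\qquad|Q(x_j)|\le Cn/N,\quad1\le j\le k .
\]
\end{lemma}

\begin{proof}
The set $\dK$ is connected and has diameter $1$. So we can choose the points $x_j$ at distances at least $c\rho$ from each other and from $z$.

Let $\Psi$ map $\{|w|>1\}$ conformally onto $\Omega$, with $g(\Psi(w))=\log|w|$. Choose $\theta$ with $|\Psi(e^{1/n+i\theta})-z|=\rho$. Then choose $s_1$ so that the arc $\Gamma:=\{\Psi(e^{s+i\theta}):1/n\le s\le s_1\}$ has diameter $\rho$. Note that $s_1\le C$. By \eqref{psi}, the function
\[
v(x):=\left(\frac{\psi_\Gamma(x)}{\psi_\Gamma(z)}\right)^{k+1}\prod_{j=1}^k\frac{x-x_j}{z-x_j}
\]
is analytic and bounded by $C$ off $\Gamma$. Also, $v(z)=1$ and $v(x_j)=v(\infty)=0$. Cauchy's formula gives, for $x\in K$,
\[
v(x)=\int_{1/n}^{s_1}b(s)\,G_x(e^{s+i\theta})\,ds,\qquad
G_x(w):=\frac{w\Psi'(w)}{\Psi(w)-x}=\sum_{j=0}^\infty F_j(x)w^{-j}.
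\]
Here $2\pi ib$ is the jump of $v$ across $\Gamma$, so $|b|\le C$, and $F_j\in\Pi_j$ are the Faber polynomials.

By Koebe's one-quarter theorem, $|G_x(w)|\le4|w|/(|w|-1)$. Cauchy's inequality then gives $|\partial_\vartheta G_x(e^{s+i\vartheta})|\le C/s^2$ for $s\le s_1$ and all $\vartheta$. Replace $G_x(e^{s+i\vartheta})$ by its Jackson mean of degree at most $N$ in $\vartheta$. This mean is a polynomial of degree at most $N$ in $x$, and it differs from $G_x$ by at most $C/(Ns^2)$. Integration in $s$ produces $Q\in\Pi_N$ with $\|v-Q\|_K\le Cn/N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{scales}]
If $g$ is doubling, take $w_n=\rho_{1/n}^\alpha$. Conversely, let \eqref{anyscale} hold for a regular scale, on which the constants may now depend. The right-hand side of \eqref{anyscale} is a Banach space with the norm $\|f\|_*:=\|f\|_K+\sup_n\E_n(f,w_n)$. By the closed graph theorem, this norm is equivalent to that of $\Lambda^\alpha(K)$.

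Let $\|f\|_*\le1$, and choose $P_m\in\Pi_m$ with $|f-P_m|\le w_m$ on $\dK$ for each $m$. Fix $n$, and put $e:=f-P_n$. Let $z$ maximize $|e|/\rho_{1/n}^\alpha$ on $\dK$. Take $\rho$, $x_j$ and $Q$ from Lemma~\ref{osc} with $N=\ell n$, where $\ell\in\N$ will be chosen later.

We claim that $\|eQ\|_*\le C(\ell)$. Clearly $\|eQ\|_K\le C$. For $m\le2N$ we have $|eQ|\le Cw_n\le C(\ell)w_m$ on $\dK$. For $m>2N$, the polynomial $(P_{m-N}-P_n)Q\in\Pi_m$ differs from $eQ$ by at most $Cw_{m-N}\le Cw_m$. This proves the claim.

Hence there is $p\in\Pi_{k-1}$ with $|eQ-p|\le C(\ell)\rho^\alpha$ on $K\cap D(z,\rho)$. Lagrange interpolation gives $|p(z)|\le C\max_j|p(x_j)|$, and $|e(x_j)|\le2^\alpha|e(z)|$ by the choice of $z$. Therefore
\[
(1-C/\ell)\,|e(z)|\le(C/\ell)\,|e(z)|+C(\ell)\rho^\alpha,
\]
where $C$ does not depend on $\ell$. For a sufficiently large fixed $\ell$, we get $|e(z)|\le C\rho^\alpha$. Thus $\sup_n\E_n(f,\rho_{1/n}^\alpha)<\infty$ for all $f\in\Lambda^\alpha(K)$, and $g$ is doubling by Theorem~\ref{negative}.
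\end{proof}

\section{Applications}\label{secapp}

\subsection{Compact subsets of the real line}

\begin{corollary}\label{real}
Let $K\subset[-1,1]$ be any uniformly perfect compact set. Then \eqref{descr} holds for every $\alpha>0$. Moreover, if $f\in C^r[-1,1]$, $k\in\N$ and $n\ge k+r$, then some $P_n\in\Pi_n$ satisfies
\[
|f(x)-P_n(x)|\le C(K,k,r)\,\rho_{1/n}^r(x)\,\omega_k(f^{(r)},\rho_{1/n}(x)),\qquad x\in K .
\]
\end{corollary}

\begin{proof}
Up to an additive constant, $g(x)$ is the mean of $\log|x-\xi|$ with respect to a measure on $\R$. So $g(a+ib)$ is an increasing function of $|b|$. If $\zeta=a+ib$, where we may take $b\ge0$, then Harnack's inequality in the upper half-plane gives
\[
M(\zeta,2t)\le\max_{a'\in[a-2t,a+2t]}g(a'+i(b+2t))\le Cg(\zeta+it)\le CM(\zeta,t).
\]
Thus $g$ is doubling, and Theorems~\ref{main} and~\ref{direct} apply. For the last assertion, Whitney's inequality gives $\omega_{k+r}(f,t;K)\le Ct^r\omega_k(f^{(r)},t)$. Unless $f\in\Pi_{k+r-1}$, the right-hand side is comparable to a function in $\Phi^{k+r}$ \cite[Lemma 2.1]{KLS}.
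\end{proof}

\begin{remark}
This proof shows that $g$ is doubling for every regular compact set $K\subset\R$. In view of the example in \cite{A01}, uniform perfectness cannot be replaced by regularity in Theorem~\ref{direct}.
\end{remark}

\subsection{Approximation with Hermite interpolation}

Let $\alpha\notin\N$, $f\in\Lambda^\alpha(K)$ and $z\in\dK$. Let $p_l\in\Pi_{k-1}$ be the best approximant of $f$ on $K\cap D(z,2^{-l})$. By \eqref{remez}, the $i$th Taylor coefficient of $p_{l+1}-p_l$ at $z$ is at most $C|f|_\alpha2^{-l(\alpha-i)}$ in modulus. Since $k-1<\alpha$, the sequence $p_l$ converges to a polynomial $T_z\in\Pi_{k-1}$, and
\begin{equation}\label{jet}
|f(x)-T_z(x)|\le C|f|_\alpha|x-z|^\alpha,\qquad x\in K .
\end{equation}
We set $f^{(i)}(z):=T_z^{(i)}(z)$ for $0\le i<\alpha$. On an interval, the following estimate was proved in \cite[Section 6.2]{KLS}.

\begin{theorem}\label{hermite}
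Let $K\in\UP$ have a doubling Green function, let $\alpha\notin\N$, and let $Z=\{z_1,\dots,z_s\}\subset\dK$. Suppose that $n\ge N(K,\alpha,s)$ and that $\rho_{1/n}(z_j)\le|z_i-z_j|$ for $i\ne j$. Then, for each $f\in\Lambda^\alpha(K)$, there is $P_n\in\Pi_n$ such that $P_n^{(i)}=f^{(i)}$ on $Z$ for $0\le i<\alpha$, and
\[
|f(x)-P_n(x)|\le C(K,\alpha,s)\,|f|_\alpha\big(\min\{\rho_{1/n}(x),\dist(x,Z)\}\big)^\alpha,\qquad x\in\dK .
\]
\end{theorem}

\begin{proof}
Let $|f|_\alpha\le1$, and write $\rho:=\rho_{1/n}$, $\rho_j:=\rho(z_j)$ and $\Delta_j(x):=\rho_j+|x-z_j|$. By \eqref{rhodoub}, it suffices to construct a polynomial of degree at most $Cn$ under the assumption $c\rho_j\le|z_i-z_j|$, with a degree bound independent of $c$.

Take $P$ from Theorem~\ref{direct} with $\phi(t)=t^\alpha$, and $Q_{z_j}$ from Lemma~\ref{peak} with $m=k+s$. We correct $P$ in the manner of \cite{APV,KLS}. Put
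\[
V_j(x):=Q_{z_j}(x)\prod_{i\ne j}\frac{x-z_i}{z_j-z_i},\qquad R_j:=1-(1-V_j^k)^k,
\]
and $P^*:=P+\sum_jR_j(T_{z_j}-P)$. Then $P^*-T_{z_j}$ has a zero of order at least $k$ at $z_j$. On $\dK$ we have
\[
|R_j|\le C|V_j|\le C(\rho/\Delta_j)^k,\qquad|T_{z_j}-P|\le C\Delta_j^\alpha .
\]
As $\rho\le\Delta_j$, it follows that $|f-P^*|\le C\rho^\alpha$ and $|P^*-T_{z_j}|\le C\Delta_j^\alpha$ on $\dK$.

By Lemma~\ref{BW}, $|P^*-T_{z_j}|\le C\rho_j^\alpha$ on $D(z_j,\rho_j)$. The Schwarz lemma improves this to $C\rho_j^\alpha(|x-z_j|/\rho_j)^k\le C|x-z_j|^\alpha$. With \eqref{jet}, we get $|f(x)-P^*(x)|\le C|x-z_j|^\alpha$ for $x\in\dK\cap D(z_j,\rho_j)$. For the remaining $x\in\dK$ the same bound holds, because $\rho(x)\le2|x-z_j|$.
\end{proof}

\subsection{John domains and Julia sets}

The set $\Omega$ is a {\em John domain} if, for some $c>0$, each $\zeta\in\Omega$ can be joined to $\infty$ by a curve on which $d(x)\ge c|x-\zeta|$. This rules out, for example, cusps pointing into $K$.

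\begin{corollary}\label{john}
If $K\in\UP$ and \eqref{descr} holds for some $\alpha>0$, then $\Omega$ is a John domain.
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, \eqref{growth} holds. Let $\lambda=4^l$, $l\in\N$, and let $\zeta\in\Omega$ satisfy $d:=d(\zeta)\le1/\lambda$. Denote by $U$ the component of $\{g>g(\zeta)/2\}\cap D^\circ(\zeta,2\lambda d)$ that contains $\zeta$. The function $v$, equal to $g-g(\zeta)/2$ on $U$ and to zero elsewhere, is subharmonic in $D^\circ(\zeta,2\lambda d)$.

For $s\le\lambda d$, the maximum of $v$ on $D(\zeta,s)$ lies between $g(\zeta)/2$ and $C\lambda^\gamma g(\zeta)$, by \eqref{growth} and \eqref{harnack}. So for one of the radii $t=2^id$, $l\le i<2l$, the hypothesis of \eqref{wide} holds with $a$ independent of $l$. This gives $\zeta'\in U$ with $d(\zeta')\ge c2^ld$. Fix $l$ so that $c2^l\ge2$. For $x\in U$, \eqref{decay} and \eqref{growth} give
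\[
g(\zeta)/2<g(x)\le C(d(x)/d)^\beta M(x,d)\le C(d(x)/d)^\beta g(\zeta),
\]
so $d(x)\ge cd$.

Thus $\zeta$ is joined to a point $\zeta'$ with $d(\zeta')\ge2d$ by a curve in $D(\zeta,2\lambda d)$ on which $d(x)\ge cd$. Repeat this until the distance to $K$ exceeds $1/\lambda$. Since these distances grow geometrically, $d(x)\ge c|x-\zeta|$ on the resulting curve. Finally, points with $d>1/\lambda$ are joined to $\infty$ with a uniform constant, by compactness and the connectedness of $\Omega$.
\end{proof}

The example of two segments shows that the converse is false in general. It is true for Julia sets. Let $R$ be a polynomial of degree at least $2$, with iterates $R^n$. Its filled Julia set $K$ consists of the points with bounded orbits. The polynomial $R$ is {\em semi-hyperbolic} if it has no parabolic cycles and no recurrent critical points on $\dK$. Carleson, Jones and Yoccoz \cite{CJY} proved that semi-hyperbolicity is equivalent to each of the following conditions:
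\begin{itemize}
\item[(i)] $\Omega$ is a John domain;
\item[(ii)] there are $\varepsilon>0$ and $N\in\N$ such that, for all $z\in\dK$ and $n\in\N$, the degree of $R^n$ on each component of $R^{-n}(D^\circ(z,\varepsilon))$ is at most $N$.
\end{itemize}

\begin{corollary}\label{julia}
Let $K$ be the filled Julia set of $R$, and let $\alpha>0$. Then \eqref{descr} holds if and only if $R$ is semi-hyperbolic.
\end{corollary}

\begin{proof}
Necessity follows from Corollary~\ref{john} and (i). For sufficiency we deduce \eqref{doub} from (ii). Let $L\ge2$ be a Lipschitz constant of $R$ on the $\varepsilon$-neighborhood of $K$, and put $\varepsilon_1:=\varepsilon/(2L)$. By \eqref{large} and \eqref{harnack}, we may assume that $d(\zeta)<4t<\varepsilon_1$. Then $D:=D(\zeta,4t)$ meets $\dK$, and so do all its images, while $R^n(\zeta)\to\infty$.

Let $n\ge1$ be the first index for which $R^n(D)\not\subset D^\circ(R^n(\zeta),\varepsilon_1)$, and put $w:=R^n(\zeta)$. Then $D$ lies in a component $W$ of $R^{-n}(D^\circ(w,\varepsilon/2))$. By the maximum principle, $W$ is simply connected. Let $\psi$ map the unit disc conformally onto $W$, with $\psi(0)=\zeta$. By (ii),
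\[
B:=2(R^n\circ\psi-w)/\varepsilon
\]
is a Blaschke product of degree at most $N$, and $B(0)=0$.

By the Schwarz lemma and the choice of $n$, the set $\psi(D^\circ(0,1/L))$ does not contain $D$. Koebe's theorems give $|\psi'(0)|\le16Lt$, and then $\psi(D(0,c_1))\subset D(\zeta,t)$ for some $c_1=c_1(L)\in(0,1)$. Some circle centered at $0$, of radius at most $c_1$, stays at distance at least $c_1/(2N+2)$ from the zeros of $B$. On it, $|B|\ge c_2:=(c_1/(4N+4))^N$. By Rouch\'e's theorem, $R^n(D(\zeta,t))\supset D(w,c_2\varepsilon/2)$. Since $g\circ R^n=(\deg R)^ng$, \eqref{large} yields
\[
\frac{M(\zeta,2t)}{M(\zeta,t)}\le\frac{M(w,\varepsilon/2)}{M(w,c_2\varepsilon/2)}\le C .\qedhere
\]
\end{proof}

For example, \eqref{descr} holds on the dendrite Julia set of $z^2+i$. On the filled Julia set of $z^2+1/4$, which is a closed Jordan domain, no class $\Lambda^\alpha(K)$ is described by any regular scale.

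\begin{thebibliography}{99}

\bibitem{AS} T. A. Alexeeva and N. A. Shirokov, {\em Constructive description of H\"older-like classes on an arc in $\R^3$ by means of harmonic functions}, arXiv:1803.03993.

\bibitem{Anc} A. Ancona, {\em On strong barriers and an inequality of Hardy for domains in $\R^n$}, J. London Math. Soc. (2) {\bf 34} (1986), 274--290.

\bibitem{A85} V. V. Andrievskii, {\em The geometric structure of regions, and direct theorems of the constructive theory of functions}, Math. USSR-Sb. {\bf 54} (1986), 39--56.

\bibitem{A01} V. V. Andrievskii, {\em The Nikol'skii--Timan--Dzjadyk theorem for functions on compact sets of the real line}, Constr. Approx. {\bf 17} (2001), 431--454.

\bibitem{A06} V. V. Andrievskii, {\em Constructive function theory on sets of the complex plane through potential theory and geometric function theory}, Surv. Approx. Theory {\bf 2} (2006), 1--52.

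\bibitem{APV} V. V. Andrievskii, I. E. Pritsker and R. S. Varga, {\em Simultaneous approximation and interpolation of functions on continua in the complex plane}, J. Math. Pures Appl. {\bf 80} (2001), 373--388.

\bibitem{Bel} V. I. Belyi, {\em Conformal mappings and the approximation of analytic functions in domains with a quasiconformal boundary}, Math. USSR-Sb. {\bf 31} (1977), 289--317.

\bibitem{CJY} L. Carleson, P. W. Jones and J.-C. Yoccoz, {\em Julia and John}, Bol. Soc. Brasil. Mat. {\bf 25} (1994), 1--30.

\bibitem{Dol} E. P. Dolzhenko, {\em On the removal of singularities of analytic functions}, Uspekhi Mat. Nauk {\bf 18} (1963), no.~4, 135--142 (Russian).

\bibitem{Dyn} E. M. Dyn'kin, {\em The pseudoanalytic extension}, J. Anal. Math. {\bf 60} (1993), 45--70.

\bibitem{D59} V. K. Dzyadyk, {\em On a problem of S. M. Nikol'skii in a complex region}, Izv. Akad. Nauk SSSR Ser. Mat. {\bf 23} (1959), 697--736 (Russian).

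\bibitem{DS} V. K. Dzyadyk and I. A. Shevchuk, {\em Theory of uniform approximation of functions by polynomials}, de Gruyter, Berlin, 2008.

\bibitem{GM} J. B. Garnett and D. E. Marshall, {\em Harmonic measure}, Cambridge University Press, Cambridge, 2005.

\bibitem{Hor} L. H\"ormander, {\em An introduction to complex analysis in several variables}, 3rd ed., North-Holland, Amsterdam, 1990.

\bibitem{KLS} K. A. Kopotun, D. Leviatan and I. A. Shevchuk, {\em Exact order of pointwise estimates for polynomial approximation with Hermite interpolation}, J. Approx. Theory {\bf 264} (2021), 105538.

\bibitem{LT} N. A. Lebedev and P. M. Tamrazov, {\em Inverse approximation theorems on regular compacta of the complex plane}, Math. USSR-Izv. {\bf 4} (1970), 1355--1405.

\bibitem{MR} R. Ma\~n\'e and L. F. da Rocha, {\em Julia sets are uniformly perfect}, Proc. Amer. Math. Soc. {\bf 116} (1992), 251--257.

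\bibitem{Pom} Ch. Pommerenke, {\em Uniformly perfect sets and the Poincar\'e metric}, Arch. Math. {\bf 32} (1979), 192--199.

\bibitem{Sh77} N. A. Shirokov, {\em Approximation entropy of continua}, Dokl. Akad. Nauk SSSR {\bf 235} (1977), 546--549 (Russian).

\bibitem{Sh94} N. A. Shirokov, {\em Approximation in the sense of V. K. Dzyadyk on compacta with an infinitely connected complement}, Dokl. Math. {\bf 49} (1994), 431--433.

\bibitem{Tam} P. M. Tamrazov, {\em Smoothnesses and polynomial approximations}, Naukova Dumka, Kiev, 1975 (Russian).

\end{thebibliography}
\end{document}
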